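\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title[The $\tau$-invariant of Free Product Factors]{A Short Computation of the $\tau$-invariant\\ of Free Product Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ueda's formula for Connes' $\tau$-invariant of the diffuse factor part of an arbitrary von Neumann algebraic free product. It rests on one projection in the GNS space of the free product state, and needs no ultraproduct, no change of state and no reduction to corners.
\end{abstract}

\maketitle

\section{Introduction}

Consider two von Neumann algebras $M_1,M_2$ with separable preduals, a faithful normal state $\varphi_i$ on each, and their free product $(M,\varphi)$. We assume throughout that
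$$
M_1\neq\mathbb{C}\neq M_2,\qquad \dim(M_1)+\dim(M_2)\geq5 .
$$
By \cite[Theorem 4.1]{Ueda:Adv}, $M=M_d\oplus M_c$, where $M_d$ is finite dimensional (possibly $0$) and $M_c$ is a diffuse full factor. Connes' invariant $\tau(M_c)$ is therefore defined. Ueda \cite[Theorem 3.2]{Ueda:MRL} proved that it is the weakest topology on $\mathbb{R}$ for which the two modular actions $\sigma^{\varphi_1}$ and $\sigma^{\varphi_2}$ are continuous. This completed earlier computations of Shlyakhtenko \cite{Shlyakhtenko}, which built on Barnett \cite{Barnett}, and of Vaes \cite{Vaes}. Our purpose is to give a simpler proof of Ueda's theorem in its full generality.

The original proof has three parts. When a free component is diffuse, its state is replaced, by means of \cite{ConnesStormer}, with one having diffuse centralizer, and a version of Popa's asymptotic orthogonality argument \cite{Popa:Adv} is run in the Ocneanu ultraproduct. When both components are atomic, the triviality of $((M_c)_\varphi)'\cap M_c^\omega$ is imported from \cite{Ueda:Adv}. The mixed cases are reduced to the first one by writing corners of $M$ as free products. The first part was later extended to amalgamated free products by Ueda \cite{Ueda:JLMS} and, through deformation/rigidity theory, by Houdayer and Isono \cite[Theorem C]{HoudayerIsono}.

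Closest to our argument is the recent work of Garcia Guinto, Giritlioglu, Kumar R., Lee and Nelson \cite{GGKLN} on relative commutants in $M^\omega$. They cut down the casework by regarding $M$ as an amalgamated free product over $\mathbb{C}p+\mathbb{C}(1-p)$, for a projection $p$ in the centralizer of $\varphi_1$, and by drawing diffuseness from two free projections, as in \cite{Dykema:Duke,Ueda:Adv}. The same configuration appears below. They go on to amalgamate a second time and to apply an operator-valued form of Ueda's ultraproduct estimate.

We replace all of this analysis by two short lemmas. Suppose that unitaries $u_m$ asymptotically implement $\sigma^\varphi_{t_m}$. Let $R$ be the projection onto the words whose first letter lies in $M_1\ominus A$, where $A$ is $\mathbb{C}$ or $\mathbb{C}p+\mathbb{C}(1-p)$. The first lemma says that $R$ asymptotically annihilates $u_mf$ whenever $f$ supports a diffuse summand of a suitable subalgebra. The second computes $R(u_mfbf)$, for $b\in M_1\ominus A$, once from the left and once from the right. Comparing norms then shows that $u_m$ is asymptotically scalar on $f$, and the theorem follows. Sorting words by their first letter goes back to Murray and von Neumann \cite{MvN}, and the commutation properties of $R$ are of the kind familiar from the Julg--Valette operator \cite{JulgValette}. The use of small projections in the first lemma is in the spirit of \cite[Lemma 2.5]{Popa:JOT} and \cite[Proposition 3.1]{Ueda:Adv}.

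No result of \cite{Ueda:MRL} is used. The decomposition $M=M_d\oplus M_c$ is needed to state the theorem, but of its content only $\dim(M_d)<\infty$ enters our estimates. Apart from this we use basic modular theory \cite{Takesaki}, the construction of free products \cite{VDN}, and the structure of two free projections. We write $\sigma:=\sigma^\varphi$ and $M_i^\circ:=\mathrm{Ker}(\varphi_i)$, and recall that $\sigma_t|_{M_i}=\sigma_t^{\varphi_i}$ (\cite[Lemma 1]{Barnett}, \cite[Theorem 1]{Dykema:Crelle}). A \emph{reduced word} is a non-empty product whose letters come alternately from $M_1^\circ$ and $M_2^\circ$. Square brackets denote closed linear spans, and $\xi_m\approx\eta_m$ means $\Vert\xi_m-\eta_m\Vert\to0$.

\section{First-letter Projection $R$}

Let $M$ act on the GNS space $\mathcal{H}$ of $\varphi$, with cyclic and separating vector $\Omega$ and modular conjugation $J$. A bounded sequence $(x_m)_m$ in $M$ tends strongly to $0$ as soon as $x_m\Omega\to0$.

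We recall two facts from \cite[Chapters VIII and IX]{Takesaki}. First, a $\sigma$-invariant von Neumann subalgebra $P$ has a $\varphi$-preserving normal conditional expectation $E_P$, and the projection $e_P$ onto $[P\Omega]$ satisfies $e_Px\Omega=E_P(x)\Omega$. Moreover $\sigma$ and $J$ restrict to the modular objects of $(P,\varphi|_P)$, so a bounded operator on $[P\Omega]$ commuting with $JPJ$ is given by an element of $P$. Second, if $x\in M$ is $\sigma$-analytic, then $y\Omega\mapsto yx\Omega$ extends to the bounded operator $\rho(x):=J\sigma_{i/2}(x)^*J$. Since the analytic elements of $P$ are weakly dense in $P$, it follows that for a linear subspace $Y\subseteq M$,
\begin{equation}\label{Eq-2.1}
YP\subseteq Y\quad\Longrightarrow\quad\text{the projection onto $[Y\Omega]$ commutes with $JPJ$.}
\end{equation}

Fix a finite dimensional abelian unital $*$-subalgebra $A$ of the centralizer $(M_1)_{\varphi_1}$ and a $\sigma$-invariant von Neumann subalgebra $B\subseteq M_2$. Put
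$$
N:=A\vee B,\qquad E:=E_A,\qquad X:=M_1\cap\mathrm{Ker}(E).
$$
Explicitly, $E(x)=\sum_r\varphi(xr)\varphi(r)^{-1}r$, where $r$ runs over the minimal projections of $A$. The space $X$ is a $\sigma$-invariant $A$-bimodule contained in $M_1^\circ$, and $M_1=A\oplus X$.

Let $\mathcal{W}'$ be the set of reduced words beginning in $M_2^\circ$, and let $\mathcal{W}:=\mathcal{W}'\cup\{1\}$. By freeness, $xw\Omega\mapsto x\Omega\otimes w\Omega$ ($x\in M_1$, $w\in\mathcal{W}$) identifies $\mathcal{H}$ with $[M_1\Omega]\otimes[\mathcal{W}\Omega]$. Hence
$$
\mathcal{H}=[A\mathcal{W}\Omega]\oplus[X\mathcal{W}\Omega].
$$
Let $R$ be the projection onto the second summand. It commutes with $A$ and is orthogonal to $e_A$.

\begin{lemma}\label{L-2.1}
\begin{enumerate}
\item $R$ commutes with $JNJ$, and $R+e_A$ commutes with $JM_1J$.
\item $RyR=E(y)R$ and $E_{M_1}(y)=E(y)$ for every $y\in N$.
\item $(1-R)b(1-R)=0$ for every $b\in X$.
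\end{enumerate}
\end{lemma}
\begin{proof}
(1) The span of $\mathcal{W}$ is stable under right multiplication by $M_2$, and that of $\mathcal{W}'$ under right multiplication by $M_1$. Hence $\mathrm{span}(X\mathcal{W})=X+\mathrm{span}(X\mathcal{W}')$ is stable under right multiplication by $M_2$ and by $A$. Likewise $A+\mathrm{span}(X\mathcal{W})=M_1+\mathrm{span}(X\mathcal{W}')$ is stable under right multiplication by $M_1$. Apply \eqref{Eq-2.1}.

(2) Both identities hold on $A$, and all four sides are normal $A$-bimodule maps. So it suffices to consider a reduced word $y$ that begins and ends in $M_2^\circ$. Then $yX\mathcal{W}\subseteq\mathcal{W}$, so $RyR=0$. Also $y\Omega\perp M_1\Omega$, so $E_{M_1}(y)=E(y)=0$.

(3) We have $bA\mathcal{W}\subseteq X\mathcal{W}$.
\end{proof}

For the rest of this section let $z:=1_{M_c}$, let $\alpha_m:=\sigma_{t_m}$ for some real numbers $t_m$, and let $u_m$ be unitaries of $M_c$, viewed as elements of $M$, such that
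\begin{equation}\label{Eq-2.2}
u_mx-\alpha_m(x)u_m\longrightarrow0\quad\text{strongly for every }x\in M.
\end{equation}
Let $f$ be a non-zero central projection of $N$ with $Nf$ diffuse. Since $f$ is central in $N$, it is fixed by $\sigma$. Moreover $f\leq z$, because the normal $*$-homomorphism $y\mapsto y(1-z)$ from the diffuse algebra $Nf$ to the finite dimensional algebra $M_d$ must vanish.

\begin{lemma}\label{L-2.2}
$Ru_mf\Omega\longrightarrow0$.
\end{lemma}
\begin{proof}
By Lemma \ref{L-2.1} (1), $e_Nu_m^*Ru_me_N$ commutes with $JNJ$. Thus there are positive contractions $k_m\in N$ with
$$
\Vert Ru_my\Omega\Vert^2=\varphi(y^*k_my),\qquad y\in N.
$$
It suffices to show that $kf=0$ for every weak cluster point $k$ of $(k_m)_m$.

Let $c:=\min_r\varphi(r)>0$, and let $e\in N$ be a projection. By Lemma \ref{L-2.1} (2),
$$
\Vert R\alpha_m(e)\Vert^2=\Vert R\alpha_m(e)R\Vert\leq\Vert E(\alpha_m(e))\Vert\leq\varphi(e)/c .
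$$
By \eqref{Eq-2.2} we have $u_me\Omega\approx\alpha_m(e)u_me\Omega$, and $\Vert u_me\Omega\Vert^2\leq\varphi(e)$. Therefore
$$
\varphi(eke)\leq\limsup_m\Vert R\alpha_m(e)u_me\Omega\Vert^2\leq\varphi(e)^2/c .
$$
If $kf\neq0$, there are $\varepsilon>0$ and a non-zero spectral projection $g\leq f$ of $kf$ with $gkg\geq\varepsilon g$. Then every non-zero projection $e\in gNg$ satisfies $\varepsilon\varphi(e)\leq\varphi(e)^2/c$, that is, $\varphi(e)\geq c\varepsilon$. This is impossible, since $gNg$ is diffuse.
\end{proof}

\begin{lemma}\label{L-2.3}
For every minimal projection $r\in A$ and every $b\in rX$,
$$
\varphi(fr)\,u_mbf\Omega\approx\varphi(u_mfr)\,bf\Omega .
$$
\end{lemma}
\begin{proof}
Both sides have norm at most $\Vert bf\Omega\Vert=\Vert JfJb\Omega\Vert\leq\Vert b\Omega\Vert$. As $rX$ is $\sigma$-invariant and $\sigma$-weakly closed, Gaussian smoothing allows us to assume that $b$ is analytic. We compute $Ru_mfbf\Omega$ in two ways.

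First we move $fb$ to the left. By \eqref{Eq-2.2}, Lemma \ref{L-2.1} (3) and Lemma \ref{L-2.2},
$$
(1-R)u_mbf\Omega\approx(1-R)\alpha_m(b)u_mf\Omega=(1-R)\alpha_m(b)Ru_mf\Omega\approx0 .
$$
Using this twice, together with \eqref{Eq-2.2} for the $\sigma$-fixed elements $f$ and $E(f)$ and with Lemma \ref{L-2.1} (2), we get
$$
Ru_mfbf\Omega\approx Rfu_mbf\Omega\approx RfRu_mbf\Omega\approx E(f)u_mbf\Omega\approx u_mE(f)bf\Omega .
$$

Next we let $bf$ act from the right. By Lemma \ref{L-2.1} (1), $R\rho(b)=R\rho(b)(R+e_A)$ and $R$ commutes with $\rho(f)$. Hence Lemma \ref{L-2.2} gives
\begin{align*}
Ru_mfbf\Omega&=\rho(f)R\rho(b)(R+e_A)u_mf\Omega\\
&\approx\rho(f)R\,E(u_mf)b\Omega=E(u_mf)bf\Omega,
\end{align*}
where the last equality holds because $E(u_mf)b\in X$.

Thus $u_mE(f)bf\Omega\approx E(u_mf)bf\Omega$. Since $b=rb$, we have $E(x)b=\varphi(xr)\varphi(r)^{-1}b$ for all $x\in M$, and the assertion follows.
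\end{proof}

\section{$\tau$-invariant $\tau(M_c)$}

For a von Neumann algebra $P$ with separable predual, $\mathrm{Aut}(P)$ carries the metrizable $u$-topology: $\theta_m\to\theta$ means $\Vert\chi\circ\theta_m-\chi\circ\theta\Vert\to0$ for all $\chi\in P_*$. If $P$ is a full factor, $\mathrm{Out}(P)$ is a Polish group in the quotient topology. The class $\delta_P(t)\in\mathrm{Out}(P)$ of $\sigma_t^\psi$ does not depend on the faithful normal semifinite weight $\psi$, and $\tau(P)$ is by definition the weakest topology on $\mathbb{R}$ making $\delta_P$ continuous \cite[\S V]{Connes}.

We need the following part of the description of two free projections (\cite[Example 3.6.7]{VDN}, \cite[Theorem 1.1]{Dykema:Duke}). If $p\in M_1$ and $q\in M_2$ are projections different from $0$ and $1$, then $N=\{p,q\}''$ has a non-zero central projection $f$ such that
\begin{equation}\label{Eq-3.1}
Nf\cong M_2(\mathbb{C})\otimes L^\infty[0,1],\qquad fp\sim f(1-p),\quad fq\sim f(1-q)\quad\text{in }N .
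\end{equation}

\begin{proposition}\label{P-3.1}
If unitaries $u_m$ of $M_c$ and $\alpha_m=\sigma_{t_m}$ satisfy \eqref{Eq-2.2}, then $\alpha_m(x)\Omega\to x\Omega$ for every $x\in M_1\cup M_2$.
\end{proposition}
\begin{proof}
Multiplying the $u_m$ by scalars of modulus one does not affect \eqref{Eq-2.2}.

\medskip
\emph{Case 1: one of the centralizers $(M_i)_{\varphi_i}$ is trivial}, say that of $\varphi_2$. Then $M_2$ is a factor, since its center lies in the centralizer. It is not of type I, for otherwise a rank one eigenprojection of the density of $\varphi_2$ would lie in the centralizer and force $M_2=\mathbb{C}$. So $M_2$ is diffuse, and \S2 applies with $A=\mathbb{C}$, $B=M_2$ and $f=1$. In particular $z=1$.

For a non-zero $b\in M_1^\circ$, Lemma \ref{L-2.3} reads $u_mb\Omega\approx\varphi(u_m)b\Omega$. Taking norms gives $|\varphi(u_m)|\to1$, so we may assume $\varphi(u_m)\to1$. Then $u_m\Omega\to\Omega$, hence $u_m\to1$ strongly, and for all $x\in M$,
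$$
\alpha_m(x)\Omega\approx\alpha_m(x)u_m\Omega\approx u_mx\Omega\approx x\Omega .
$$

\medskip
\emph{Case 2: both centralizers are non-trivial.} Choose projections $p\in(M_1)_{\varphi_1}$ and $q\in(M_2)_{\varphi_2}$ different from $0$ and $1$. We apply \S2 with $A=\{p\}''$, $B=\{q\}''$ and $f$ as in \eqref{Eq-3.1}. Note that $\sigma$ fixes $N$ pointwise. Since $fp$ and $f(1-p)$ are non-zero, $E(f)$ is invertible. For $x\in M_1$, Lemma \ref{L-2.1} (2) gives $e_{M_1}xf\Omega=xE(f)\Omega=JE(f)Jx\Omega$, whence
\begin{equation}\label{Eq-3.2}
\Vert x\Omega\Vert\leq\Vert E(f)^{-1}\Vert\,\Vert xf\Omega\Vert,\qquad x\in M_1 .
\end{equation}

By symmetry we may assume $\dim(M_1)\geq3$. Then $X\neq0$, so there are $r\in\{p,1-p\}$ and a non-zero $b\in rX$. The vector $bf\Omega$ is non-zero by \eqref{Eq-3.2}, and it lies in $z\mathcal{H}$, where $u_m$ is isometric. Taking norms in Lemma \ref{L-2.3} gives $|\varphi(u_mfr)|\to\varphi(fr)$, so we may assume $\varphi(u_mfr)\to\varphi(fr)$. As $fr$ is a projection in the centralizer of $\varphi$,
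$$
\Vert(u_m-1)fr\Omega\Vert^2=2\varphi(fr)-2\,\mathrm{Re}\,\varphi(u_mfr)\longrightarrow0 .
$$
Thus $(u_m-1)fr\to0$ strongly. Take $v\in N$ with $v^*v=fr$ and $vv^*=f(1-r)$. By \eqref{Eq-2.2},
$$
(u_m-1)f(1-r)=(u_mv-vu_m)v^*+v(u_m-1)frv^*\longrightarrow0
$$
strongly as well. Hence
\begin{equation}\label{Eq-3.3}
(u_m-1)f\longrightarrow0\quad\text{strongly}.
\end{equation}

By \eqref{Eq-3.3}, $\varphi(u_mfr)\to\varphi(fr)\neq0$ for both $r=p$ and $r=1-p$. So Lemma \ref{L-2.3} now gives $u_mbf\Omega\approx bf\Omega$ for every $b\in X=pX+(1-p)X$. Consequently
$$
\alpha_m(b)f\Omega\approx\alpha_m(b)u_mf\Omega\approx u_mbf\Omega\approx bf\Omega,
$$
and \eqref{Eq-3.2} yields $\alpha_m(b)\Omega\to b\Omega$. As $\alpha_m$ fixes $A$ and $M_1=A\oplus X$, the assertion holds on $M_1$. The assumption $\dim(M_1)\geq3$ was used only to obtain \eqref{Eq-3.3}, and exchanging the indices $1$ and $2$ changes neither $N$ nor $f$. Hence the argument of this paragraph proves the assertion on $M_2$ too.
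\end{proof}

We can now prove Ueda's theorem \cite[Theorem 3.2]{Ueda:MRL}.

\begin{theorem}\label{T-3.2}
Let $M_1,M_2\neq\mathbb{C}$ have separable preduals and satisfy $\dim(M_1)+\dim(M_2)\geq5$, and let $\varphi_1,\varphi_2$ be arbitrary faithful normal states on them. Then $\tau(M_c)$ is the weakest topology on $\mathbb{R}$ for which $t\mapsto\sigma_t^{\varphi_i}\in\mathrm{Aut}(M_i)$ is continuous for both $i=1$ and $i=2$.
\end{theorem}
\begin{proof}
Both topologies are first countable group topologies, so it suffices to compare their null sequences. We use two elementary facts. If $\theta_m\to\mathrm{Id}$ in the $u$-topology, then $\theta_m(x)\to x$ and $\theta_m(x)^*\theta_m(x)\to x^*x$ weakly, so $\theta_m(x)\to x$ strongly. It follows that, for a faithful normal state $\psi$, $\sigma^\psi_{t_m}\to\mathrm{Id}$ implies $\Delta_\psi^{it_m}\to1$ strongly. The converse also holds, because every normal functional is a vector functional in the standard representation.

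Suppose that $\sigma_{t_m}^{\varphi_i}\to\mathrm{Id}$ for $i=1,2$. On each tensor product summand of the free product Hilbert space, $\Delta_\varphi^{it}$ is a tensor product of restrictions of the $\Delta_{\varphi_i}^{it}$. Hence $\Delta_\varphi^{it_m}\to1$ strongly and $\sigma_{t_m}\to\mathrm{Id}$. Since $\sigma|_{M_c}$ is the modular action of $\varphi|_{M_c}$, we get $\delta_{M_c}(t_m)\to1$.

Conversely, suppose that $\delta_{M_c}(t_m)\to1$. The quotient map onto $\mathrm{Out}(M_c)$ is open, so there are unitaries $u_m$ of $M_c$ with $\theta_m:=\mathrm{Ad}u_m^*\circ\sigma_{t_m}|_{M_c}\to\mathrm{Id}$. For $x\in M$,
$$
\sigma_{t_m}(x)u_m-u_mx=u_m\big(\theta_m(xz)-xz\big)\longrightarrow0\quad\text{strongly},
$$
which is \eqref{Eq-2.2}. By Proposition \ref{P-3.1}, $\Delta_{\varphi_i}^{it_m}\to1$ strongly, and so $\sigma_{t_m}^{\varphi_i}\to\mathrm{Id}$, for $i=1,2$.
\end{proof}

The theorem also yields \cite[Corollaries 2.3 and 3.3]{Ueda:MRL}. The first paragraph of the proof below is Ueda's argument. Recall that $\mathrm{Sd}(M_c)$ is the intersection of the point spectra of $\Delta_\psi$ over all almost periodic weights $\psi$ on $M_c$. For a full factor with separable predual that has such a weight, this set is a group and equals the point spectrum of one of them \cite[\S I and Theorem 4.7]{Connes}.

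\begin{corollary}\label{C-3.3}
The factor $M_c$ has an almost periodic weight if and only if $\varphi_1$ and $\varphi_2$ are almost periodic. In that case $\mathrm{Sd}(M_c)$ is the group $\Gamma$ generated by the point spectra of $\Delta_{\varphi_1}$ and $\Delta_{\varphi_2}$.
\end{corollary}
\begin{proof}
Let $\psi$ be an almost periodic weight on $M_c$, and let $\Lambda$ be the countable group generated by the point spectrum of $\Delta_\psi$. If $\lambda^{it_m}\to1$ for all $\lambda\in\Lambda$, then $\sigma^\psi_{t_m}\to\mathrm{Id}$, and so $\Delta_{\varphi_i}^{it_m}\to1$ strongly by Theorem \ref{T-3.2}. Hence $t\mapsto\Delta_{\varphi_i}^{it}$ extends to a continuous representation of the compact group $\widehat{\Lambda}$, in which $\mathbb{R}$ has dense image. So each $\Delta_{\varphi_i}$ is diagonalizable with eigenvalues in $\Lambda$. Choosing $\psi$ with $\Lambda=\mathrm{Sd}(M_c)$ gives $\Gamma\subseteq\mathrm{Sd}(M_c)$.

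Conversely, if both $\varphi_i$ are almost periodic, then $\Delta_\varphi$ is diagonalizable with eigenvalues in $\Gamma$. The same holds for its restriction $\Delta_{\varphi|_{M_c}}$ to $z\mathcal{H}$. Thus $\varphi|_{M_c}$ is almost periodic and $\mathrm{Sd}(M_c)\subseteq\Gamma$.
\end{proof}

\section{Concluding Remarks}

Neither the factoriality nor the fullness of $M_c$ was used in Proposition \ref{P-3.1}. In fact, given factoriality, its proof recovers fullness. Take $t_m=0$, so that $(u_m)_m$ is any central sequence of unitaries of $M_c$. In both cases we obtained $(u_m-1)f\to0$ strongly after a change of phases. By \eqref{Eq-2.2}, $(u_m-1)xf\to0$ strongly for all $x\in M$. Since $[Mf\mathcal{H}]=z\mathcal{H}$, we get $u_m\to z$ strongly.

We have not reproved the factoriality of $M_c$ or the description of $M_d$ in \cite{Ueda:Adv}. Nor have we reproved the triviality of $((M_c)_\varphi)'\cap M_c^\omega$ for almost periodic states, for which see \cite[Theorem 2.2]{Ueda:MRL} and its extension \cite[Theorem B]{GGKLN}. The argument above shows that this last result is not needed to compute either $\tau(M_c)$ or $\mathrm{Sd}(M_c)$.

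\end{document}
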